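# Overdetermined maximal graphs by a single reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lai proved that if the maximal surface equation has a solution outside a bounded domain with zero Dirichlet data and constant nonzero Neumann data, then the domain is a ball and the solution is radial. Nothing is assumed at infinity. We prove this in all dimensions at once by comparing the solution with one mirror image in each direction. In place of the Hong–Yuan asymptotic expansion we need only that the gradient has some limit at infinity, and we give a short direct proof of that as well. We also give a short proof of Lai's companion half-plane theorem.

## 1. Introduction

Fix $0<\kappa<1$ and consider

$$
\operatorname{div}\frac{Du}{\sqrt{1-|Du|^2}}=0,\quad |Du|<1\ \text{ in }\Omega,
\qquad u=0,\quad u_\nu=\kappa\ \text{ on }\Gamma=\partial\Omega, \tag{1}
$$

where $\nu$ is the unit normal pointing into $\Omega$.

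**Theorem 1.** *Let $n\ge2$, and let $K\subset\mathbb R^n$ be a nonempty bounded open set with $C^2$ boundary such that $\Omega=\mathbb R^n\setminus\overline K$ is connected. If $u\in C^2(\overline\Omega)$ solves (1), then $K$ is a ball $B_R(x_0)$ and*

$$
u(x)=\int_R^{|x-x_0|}\frac{Q\,dr}{\sqrt{r^{2n-2}+Q^2}},\qquad Q=\frac{\kappa R^{n-1}}{\sqrt{1-\kappa^2}}.
$$

**Theorem 2.** *Let $\Gamma\subset\mathbb R^2$ be a properly embedded $C^2$ curve diffeomorphic to $\mathbb R$, and let $\Omega$ be a component of $\mathbb R^2\setminus\Gamma$. If $u\in C^2(\overline\Omega)$ solves (1), then after a rigid motion $\Omega=\{x_2>0\}$ and $u=\kappa x_2$.*

### Previous work

Both theorems are due to Lai [12], for connected boundaries of class $C^{3,\alpha}$. Theorem 1 is the main result there.

Earlier, Reichel [15] and Sirakov [17] adapted the reflection method of Alexandrov [1] and Serrin [16] to exterior domains, with a prescribed limit for $u$ at infinity. Bonheure, d'Avenia, Pomponio and Reichel [3, Theorem 6.1] treated the present equation for $n\ge3$ and finite-energy solutions tending to a constant. In Theorem 1, by contrast, $u$ could a priori change sign and grow linearly.

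To my knowledge, Lai's is the only previous proof in this generality. It starts from the asymptotic expansion of Hong and Yuan [8], which rests on work of Bartnik–Simon [2], Cheng–Yau [4] and Ecker [5]. A stress-tensor identity removes the linear term of the expansion. The Bochner formula and the refined Kato inequality then bound the mean curvature of $\Gamma$. The case $n=2$ ends with the turning-angle formula. The case $n\ge3$ needs a Pohozaev identity, a coarea estimate and the Heintze–Karcher inequality with its equality case.

### What is new

The only information we need at infinity is the following.

**Proposition 3.** *In the setting of Theorem 1, $Du(x)$ has a limit $a$ as $|x|\to\infty$.*

Section 2 deduces Theorem 1 from this using only the maximum principle and Hopf's lemma [7, Chapter 3]. It uses no integral identity, no geometric inequality and no distinction between dimensions. The reflection method is classical. Three observations make it apply directly here.

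- Extended by zero, $u$ has a convex crease along $\Gamma$. This lets us compare $u$ with its reflection at the critical plane alone, without knowing the sign of $u$.
- We may approach $K$ from whichever of the directions $\pm e$ has nonnegative inner product with $a$. So we never have to prove that $a=0$.
- A small Lorentz boost makes that inner product positive. So no rate of convergence is needed.

Proposition 3 is contained in [8, Theorem 5.2], a step towards the expansion that Lai uses. Thus Section 2 is already a complete proof from a weaker published input. Section 3 removes that input too, by a two-point maximum principle and Harnack's inequality. The resulting proof uses none of the theorems of [2, 4, 5, 8, 12].

Section 4 proves Theorem 2 without the measurable Riemann mapping theorem, boundary regularity of conformal maps, or the representation of positive harmonic functions. It also does not need $u>0$, which the proof in [12] uses.

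### Conventions

Solutions are smooth in $\Omega$ by elliptic regularity. In both theorems we put $K=\mathbb R^n\setminus\overline\Omega$ and **extend $u$ by zero to $K$**. Then

$$
|u(x)-u(y)|<|x-y|\qquad\text{for all }x\ne y. \tag{2}
$$

Equation (1) says that the graph over $\Omega$ is spacelike with zero mean curvature in Minkowski space $\mathbb L^{n+1}$, whose metric is $\langle\cdot,\cdot\rangle=|dx|^2-dt^2$. In nondivergence form the equation is

$$
g^{ij}(Du)\,u_{ij}=0,\qquad g^{ij}(\xi)=\delta_{ij}+\frac{\xi_i\xi_j}{1-|\xi|^2}.
$$

Let $u,v$ be $C^2$ solutions on a closed ball. Subtracting their equations gives

$$
\big(g^{ij}(Du)+g^{ij}(Dv)\big)(u-v)_{ij}+\big(g^{ij}(Du)-g^{ij}(Dv)\big)(u+v)_{ij}=0 .
$$

So $w=u-v$ satisfies a uniformly elliptic equation with bounded coefficients,

$$
Lw:=c^{ij}w_{ij}+b^iw_i=0,\qquad c^{ij}=g^{ij}(Du)+g^{ij}(Dv). \tag{3}
$$

## 2. Proof of Theorem 1

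We show that for each unit vector $e$, the function $u$ is symmetric about a hyperplane orthogonal to $e$. Replacing $e$ by $-e$ if necessary and rotating, we may assume that $e=e_1$ and $a_1\ge0$. Write $x=(x_1,x')$.

### Step 1. The critical plane

Consider all pairs $x\in K$, $y\in\Omega$ with $x'=y'$ and $y_1<x_1$. Translate so that the supremum of $x_1+y_1$ over these pairs is $0$. Put

$$
H=\{x_1>0\},\qquad x^*=(-x_1,x'),\qquad u^*(x)=u(x^*),\qquad w=u-u^*.
$$

Since $K$ is open, the choice of origin gives

$$
x\in\overline K\cap H\ \Longrightarrow\ x^*\in\overline K. \tag{4}
$$

Take a maximizing sequence of pairs, and slide both points in the direction $e_1$ until each first meets $\Gamma$. The sum $x_1+y_1$ increases but remains at most $0$, and now $\nu_1(x)\ge0\ge\nu_1(y)$. A subsequence converges to a pair $p,p^*\in\Gamma$, and

$$
\text{either}\quad p_1>0,\qquad\text{or}\quad p_1=0\ \text{ and }\ \nu_1(p)=0. \tag{5}
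$$

### Step 2. If $w$ has a local minimum at $x\in\Omega$, then $w$ is constant near $x$

Suppose $x\in\Gamma^*$. The one-sided derivatives of $u^*$ along the two unit normals to $\Gamma^*$ are $\kappa$ and $0$, while $u$ is smooth near $x$. So the corresponding derivatives of $w$ sum to $-\kappa<0$. This is impossible at a local minimum.

Hence $x\notin\Gamma^*$. Then $u^*$ is a smooth solution near $x$, possibly the zero solution, and the strong maximum principle for (3) applies.

### Step 3. $w\ge0$ in $H$

Suppose first that $a_1>0$. Then

$$
w(x)=\int_{-x_1}^{x_1}u_1(t,x')\,dt>0\qquad\text{for } x\in H \text{ with } |x| \text{ large},
$$

because the integrand is at least $a_1/2$ outside a fixed ball and at least $-1$ inside it. Also $w\ge0$ on $\partial H$ and, by (4), on $\overline K\cap H$. If $w$ took a negative value in $H$, its minimizers over $\overline H$ would therefore form a nonempty compact subset of $\Omega\cap H$. By Step 2 this set would be open, which is absurd.

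If $a_1=0$, we tilt the graph, as in the tilted-plane arguments of [11]. For $0<\varepsilon<1$ and $\gamma=(1-\varepsilon^2)^{-1/2}$, apply the isometry

$$
(x_1,x',t)\mapsto\big(\gamma(x_1+\varepsilon t),\,x',\,\gamma(t+\varepsilon x_1)\big)
$$

of $\mathbb L^{n+1}$. By (2), the map $\Phi(x)=(\gamma(x_1+\varepsilon u(x)),x')$ is a bi-Lipschitz bijection of $\mathbb R^n$. The graph of $u$ becomes the graph of

$$
v=\varepsilon x_1+\gamma^{-1}u\circ\Phi^{-1},\qquad\text{and}\qquad
v_1\circ\Phi=\frac{u_1+\varepsilon}{1+\varepsilon u_1}\to\varepsilon>0\quad\text{at infinity}.
$$

The function $v$ solves the equation in $\Phi(\Omega)$ and equals $\varepsilon x_1$ on $\Phi(\overline K)$. Along $\Phi(\Gamma)$ it has the same kind of crease as $u$: the outer normal derivative of $v-\varepsilon x_1$ is positive.

The set $\Phi(\overline K)$ is just $\overline K$ stretched by the factor $\gamma$ in the $x_1$ direction. It therefore satisfies (4), and $v-v^*=2\varepsilon x_1>0$ on $\Phi(\overline K)\cap H$. So Step 2 and the argument for $a_1>0$ apply to $v$, and give $v\ge v^*$ in $H$. As $\varepsilon\to0$ we have $v\to u$ pointwise, so $w\ge0$ in $H$.

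### Step 4. $w\equiv0$

The set $\Omega\cap H$ is connected. Indeed, by (4) the fold $x\mapsto(|x_1|,x')$ sends a path in $\Omega$ to a path in $\Omega\cap\overline H$, and a small translation moves this into $\Omega\cap H$. By Steps 2 and 3, either $w\equiv0$ or $w>0$ throughout $\Omega\cap H$. Suppose the latter, and consider the two cases in (5).

*Case $p_1>0$.* Reflect a small ball in $\Omega$ that touches $\Gamma$ at $p^*$. By (4), this gives a ball $B\subset\Omega\cap\Omega^*\cap H$ with $p\in\partial B$. At $p$, both $u$ and $u^*$ vanish and have derivative $\kappa$ along the inner normal of $B$. This contradicts Hopf's lemma for $w$.

*Case $p_1=0$ and $\nu_1(p)=0$.* Now $e_1$ is tangent to $\Gamma$ at $p$. Differentiating $u=0$ and $|Du|^2=\kappa^2$ along $\Gamma$ gives

$$
u_1(p)=0,\qquad \partial_\nu u_1(p)=0. \tag{6}
$$

We contradict this with Serrin's corner barrier [16], which is short enough to include.

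Take a ball $B\subset\Omega$ touching $\Gamma$ at $p$. Its centre lies on $\partial H$, so we may assume $B=B_r(0)=B^*$. The coefficients $c^{ij}$ in (3) are Lipschitz on $\overline B$, and $c^{1j}=0$ on $\partial H$ for $j\ne1$. Hence $|c^{1j}x_j|\le Cx_1$ on the half-annulus $U=\{r/2<|x|<r\}\cap H$. Put

$$
\chi=e^{\mu x_1}-1,\qquad \psi=|x|^{-m}-r^{-m},
$$

with $\mu>0$ fixed so large that $L\chi\ge0$. In $U$, with constants independent of $m$,

$$
L\psi\ge m(m-C)|x|^{-m-2},\qquad
2c^{ij}\chi_i\psi_j=-2m\mu e^{\mu x_1}|x|^{-m-2}c^{1j}x_j\ge-Cm|x|^{-m-2}\chi .
$$

So $L(\chi\psi)\ge0$ in $U$ for large $m$.

Hopf's lemma gives $w_1>0$ on $B\cap\partial H$. Thus $w/x_1$ has a positive lower bound on the inner hemisphere of $\partial U$. On the rest of $\partial U$ we have $\chi\psi=0$. Hence for some $\delta>0$ we have $w\ge\delta\chi\psi$ on $\partial U$, and therefore in $U$.

Divide by $x_1$ and let $x_1\to0$. This gives $2u_1\ge\delta\mu\psi$ on the segment from $p$ to $p/2$. Since $\psi(p)=0$ and $\partial_\nu\psi(p)>0$, this contradicts (6).

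### Conclusion

We have shown that $u$ has a hyperplane of symmetry orthogonal to every direction. Each of these symmetries preserves $\Gamma$, which is the set where $u$ is not differentiable. So all the hyperplanes pass through the centroid $x_0$ of $\Gamma$, and $u$ is radial about $x_0$.

The set $\Omega$ is the unbounded component of $\mathbb R^n\setminus\Gamma$, so $\Omega=\{|x-x_0|>R\}$ for some $R>0$. The radial equation says that $r^{n-1}u'/\sqrt{1-u'^2}$ is constant. Its value at $r=R$ is $Q$. Solving for $u'$ and integrating gives the stated formula. ∎

## 3. A direct proof of Proposition 3

This section is independent of Section 2. A reader willing to quote [8] can omit everything after (8).

Let $M\subset\mathbb L^{n+1}$ be the graph of $u$ over $\overline\Omega$, with its induced Riemannian metric, gradient $\nabla$ and Laplacian $\Delta$. Let $X$ be the position vector, $W=\sqrt{1-|Du|^2}$, $N=(Du,1)/W$ the unit normal, and $A$ the shape operator. Since $\operatorname{tr}A=0$, we have the standard identities

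$$
\Delta X=0,\qquad \Delta N=|A|^2N,\qquad |Z^\top|^2=\langle Z,Z\rangle+\langle Z,N\rangle^2. \tag{7}
$$

The second follows from the Codazzi equations. In the third, $Z^\top$ is the tangential part of an arbitrary vector $Z$.

Choose the origin so that $B_\delta(0)\subset K$ for some $\delta>0$. By (2), $|u(x)|\le|x|-\delta$ on $\overline\Omega$. So the function $\rho=\langle X,X\rangle=|x|^2-u^2$, familiar from [4], satisfies

$$
\rho\ge\delta|x|\ge\delta^2,\qquad \Delta\rho=2n,\qquad |\nabla\rho|^2=4|X^\top|^2\ge4\rho . \tag{8}
$$

The next lemma doubles the variables as in Ishii–Lions [9]. It is an analytic, Lorentzian form of the mirror coupling that Neel [14] used on minimal surfaces.

**Lemma 4.** *Let $f_1,f_2\ge0$ be bounded continuous functions on $M$ that vanish on $\partial M$. Suppose each is smooth and subharmonic where it is positive. If $f_1f_2\equiv0$, then $f_1\equiv0$ or $f_2\equiv0$.*

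*Proof.* Suppose not, and normalize so that $\sup f_1=\sup f_2=1$. For $X,Y\in M$ put $q=\langle X-Y,X-Y\rangle$. By (2), $q>0$ when $X\neq Y$. By (8), for small $\eta>0$ the function

$$
F(X,Y)=f_1(X)+f_2(Y)-\eta q^{1/4}-\frac{\eta^4}{4n}\big(\rho(X)+\rho(Y)\big)
$$

attains a maximum greater than $1$. At a maximum point, $f_1(X)>0$, $f_2(Y)>0$ and $\eta q^{1/4}<1$. In particular, $X$ and $Y$ are distinct interior points.

Let $\omega=(X-Y)/\sqrt q$, and let $SZ=Z-2\langle Z,\omega\rangle\omega$ be the reflection in $\omega^\perp$. The spacelike hyperplanes $T_XM$ and $S(T_YM)$ have orthonormal bases $(E_i)$ and $(E_i')$ with

$$
\langle E_i,E_i'\rangle\ge1\qquad\text{for all } i.
$$

To see this, take $E_i=E_i'$ in their intersection for $i<n$. Then $E_n,E_n'$ are unit spacelike vectors in a Lorentzian plane, so $|\langle E_n,E_n'\rangle|\ge1$, and we can choose the sign of $E_n'$.

Put $\alpha_i=\langle E_i,\omega\rangle$, $\beta_i=\langle E_i',\omega\rangle$ and $V_i=E_i-SE_i'$. Then

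$$
\langle V_i,\omega\rangle=\alpha_i+\beta_i,\qquad
\langle V_i,V_i\rangle=2-2\langle E_i,E_i'\rangle+4\alpha_i\beta_i\le4\alpha_i\beta_i .
$$

Also $\sum\alpha_i^2\ge1$ and $\sum\beta_i^2\ge1$, by the last identity in (7).

Move $X$ and $Y$ simultaneously along the geodesics of $M$ with initial velocities $E_i$ and $SE_i'$. Write $\partial_i^2$ for the second derivative along this motion. The acceleration terms sum to zero because $\Delta X=0$, so

$$
\begin{aligned}
\sum_i\partial_i^2\big(q^{1/4}\big)
&=q^{-3/4}\sum_i\Big(\tfrac12\langle V_i,V_i\rangle-\tfrac34\langle V_i,\omega\rangle^2\Big)\\
&\le-\tfrac12\,q^{-3/4}\sum_i(\alpha_i^2+\beta_i^2)\ \le\ -q^{-3/4}.
\end{aligned}
$$

Using $\Delta\rho=2n$ and $\eta q^{1/4}<1$, we get

$$
\sum_i\partial_i^2F\ \ge\ \Delta f_1(X)+\Delta f_2(Y)+\eta q^{-3/4}-\eta^4\ >\ 0 .
$$

This is impossible at a maximum. ∎

*Proof of Proposition 3.* We first show that $\sup|Du|<1$. Let $\phi:\mathbb R\to(-1,1)$ be the odd increasing bijection with $\phi'(t)$ proportional to the integrable function $(1+t^2)^{-n/(2n-2)}$. For $|s|<1$, let $Z$ be the unit spacelike vector $(e_1,s)/\sqrt{1-s^2}$, and put

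$$
y=\langle N,Z\rangle=\frac{u_1-s}{W\sqrt{1-s^2}},\qquad h_s=\phi(y).
$$

(This is a bounded relative of the gradient function in [12].) Since $A$ is trace-free, its eigenvalues have square at most $\frac{n-1}{n}|A|^2$. So (7) gives

$$
\Delta y=|A|^2y,\qquad |\nabla y|^2=|AZ^\top|^2\le\tfrac{n-1}{n}|A|^2(1+y^2).
$$

By the chain rule,

$$
\Delta h_s=y\,\phi'(y)\Big(|A|^2-\frac n{n-1}\,\frac{|\nabla y|^2}{1+y^2}\Big).
$$

Thus $h_s$ is subharmonic where it is positive and superharmonic where it is negative.

For $\kappa<s<1$ set

$$
f_1=h_s^+,\qquad f_2=(h_\kappa-h_s-1)^+ .
$$

Where $f_2>0$ we have $h_\kappa>0>h_s$. Also $h_\kappa,h_s\le0$ on $\partial M$. So $f_1,f_2$ satisfy the hypotheses of Lemma 4.

Suppose $u_1>\kappa$ at some point. At that point $h_\kappa>0$, and $h_s\to-1$ as $s\to1$. Hence $f_2\not\equiv0$ for some $s<1$. The lemma gives $f_1\equiv0$, that is, $u_1\le s$ everywhere. In any case, then, $\sup u_1<1$. The same holds in every direction, so $Du$ cannot accumulate at a unit vector. Hence $\sup|Du|<1$.

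The rest is standard [13, Theorem 5], as noted in [8]. Each derivative $f=u_k$ is a bounded solution of

$$
\partial_i\big(W^{-1}g^{ij}(Du)\,\partial_jf\big)=0,
$$

and this equation is now uniformly elliptic. Let $\ell=\liminf_{|x|\to\infty}f$ and $\varepsilon>0$. The solution $f-\ell+\varepsilon$ is positive near infinity, and is less than $2\varepsilon$ at a sequence of points tending to infinity. By Harnack's inequality [13], it is at most $C\varepsilon$ on the spheres about the origin through those points, with $C$ independent of $\varepsilon$ and of the radius. By the maximum principle, the same bound holds between the spheres. Hence $f\to\ell$. ∎

## 4. Proof of Theorem 2

We keep the notation $M,W,N,A,\rho$. The derivation of (7) and (8) did not use that $K$ is bounded.

Since $n=2$, (8) shows that $\log(\rho/\delta^2)$ is nonnegative, superharmonic and proper. This is the barrier of Fernández and López [6], also used in [12]. Subtracting small multiples of it gives the following principle.

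> **(P)** A bounded continuous function on $M$ that is harmonic in the interior and nonpositive on $\partial M$ is nonpositive.

Let $G=Du/(1+W)$. This is $N$ followed by the conformal stereographic projection onto the unit disc. Since $A$ is symmetric and trace-free, $G$ is antiholomorphic on the interior of $M$ (see [10]). On the boundary, $G=r\nu$ with $r=\kappa/(1+\sqrt{1-\kappa^2})$. Applying (P) to $G\cdot e-r$ for every unit vector $e$ gives $|G|\le r$, that is, $|Du|\le\kappa$.

It follows that $u_{\nu\nu}\le0$ on $\Gamma$. Let $\tau$ be a unit tangent to $\Gamma$, and let $k=\tau\cdot\partial_\tau\nu$ be the curvature. Differentiating $Du=\kappa\nu$ along $\Gamma$ and using the equation gives

$$
\kappa k=D^2u(\tau,\tau)=-\frac{u_{\nu\nu}}{1-\kappa^2}\ge0 .
$$

So the closed connected set $\overline K$ is locally convex, hence convex. Being unbounded, it contains a ray, with direction $\xi$ say. Then $\nu\cdot\xi\le0$ on $\Gamma$.

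Let $h$ be the harmonic function on the disc $\{|z|<r\}$ with boundary values $(z\cdot\xi)^+$. It is positive in the open disc. If $G$ were nonconstant, it would map the interior of $M$ into the open disc, by the open mapping theorem. Then $h\circ G$ would be a bounded positive harmonic function vanishing on $\partial M$, contrary to (P).

So $G$ is constant, and therefore $Du$ and $\nu$ are constant. Thus $\Gamma$ is a line, $\Omega$ is a half-plane, and $u=\kappa\operatorname{dist}(\cdot,\Gamma)$ in $\Omega$. ∎
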